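\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cs}{c^\ast}

\title{Random Dispatching Is Optimal When Waiting Costs Are Private}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to dispatch trips of unequal value to drivers who wait in a queue, see each trip before accepting it, and may decline or re-enter without penalty. When drivers share a known waiting cost, suitable FIFO rules and random dispatching are known to achieve the same second best revenue. We consider drivers whose waiting costs are private. We first characterize the steady state outcomes that any mechanism can implement while respecting these rights. We then prove that \emph{random dispatching} maximizes throughput and net revenue among all such mechanisms whenever the cost density $g$ has $1/\sqrt g$ convex, and in particular for log-concave densities. The condition is exact: if it fails, random dispatching is suboptimal for some demand. Under a further condition, met by uniform, exponential, beta and gamma costs, the rule also maximizes drivers' total payoff. It uses no knowledge of supply, demand or costs, and needs one offer per trip if drivers can state a minimum fare. FIFO, in contrast, has the longest queue of any mechanism that serves all riders in an over-supplied market, and can lose all but an arbitrarily small fraction of the optimal revenue.
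\end{abstract}

\section{Introduction}

Airport pickups, public housing and donor organs are allocated through queues because prices cannot be adjusted to clear the market. In these settings some items are much better than others, and participants are typically allowed to inspect an offer and turn it down. The resulting selectivity generates long waits for good items and leaves poor items unclaimed.

\citet{CMNY} ask how well a ridesharing platform can do if it leaves these rights intact. Their drivers see the destination of each trip, may decline it, and may leave or rejoin the queue at will. Assuming that all drivers have the same known cost of waiting, they determine the highest steady state net revenue. It is attained by a modified first-in-first-out (FIFO) rule, by random dispatching, and by a family of rules in between. Revenue therefore does not favor any of them, and the authors recommend randomized versions of FIFO for their fairness and low payoff variance.

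In practice the value of an hour differs widely across drivers \citep{CCRO}, and the platform does not observe it. Waiting then screens drivers as well as rationing trips, and the space of designs becomes large. The platform can run several queues, elicit costs, offer lotteries over trips, or withhold some trips. Optimal designs are known when the planner can forbid declines or conceal quality \citep{AMN}. They pool good items with bad ones so that agents have less reason to compete by waiting. A driver who sees the destination can undo such a pool by refusing the bad trips and trying again. To our knowledge, the optimal mechanism under this constraint has not been identified. We show that for a broad class of cost distributions, which we characterize exactly, it is the simplest rule available.

\subsection{Our Results}

\paragraph{The model.} We use the non-atomic, steady state model of \citet{CMNY}, with each driver's waiting cost drawn privately from a density $g$. We allow any mechanism that is \emph{flexible}: a driver learns the destination before committing, and can always leave or start over as a new arrival.

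\paragraph{Main results.} Theorem~\ref{thm:char} characterizes the outcomes of flexible mechanisms by one family of inequalities. It holds for arbitrary private preferences, and shows that a single offer per trip always suffices.

Theorem~\ref{thm:main} is our main result. If $1/\sqrt g$ is convex, then for every demand profile, sending each trip to a uniformly random willing driver achieves the first best throughput and the highest net revenue of any flexible mechanism. A platform that knows all the primitives cannot improve on this rule with priorities, menus or withholding. Under strict curvature, the optimal payoffs and expected waits are unique. Under one more convexity condition, the rule also maximizes drivers' total payoff. Theorem~\ref{thm:converse} proves the converse for revenue: if $1/\sqrt g$ is not convex, there is a demand profile at which random dispatching is strictly suboptimal.

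The tie between FIFO and random dispatching thus depends on a common cost. Under the same condition on $g$, FIFO maximizes the queue among a natural class of efficient outcomes (Proposition~\ref{prop:fifo}). Its share of the optimal revenue can be arbitrarily small, even with two destinations and uniform costs (Example~\ref{ex:gap}).

\subsection{Related Work}

\paragraph{Queueing mechanisms.} Excessive waiting under FIFO goes back to \citet{Naor}. Last-in-first-out corrects it but invites re-entry \citep{Hassin,SZ}. \citet{CT} show that FIFO is optimal for homogeneous agents when the planner controls admission and information. Randomized priority has been found to reduce waste \citep{BC}, to reduce mismatch \citep{Leshno}, and to give the most equal assignment probabilities among rules that weakly favor earlier arrivals \citep{NS}. \citet{AS} compare lotteries and waitlists for housing, and \citet{LYS} optimize lotteries over entry positions in airport queues. Random dispatching with heterogeneous trips is analyzed by \citet[Proposition~2]{CMNY} for a common cost. Our contribution is its optimality under private information, against all flexible mechanisms.

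\paragraph{Screening without transfers.} The benefit of pooling when payments are wasted is known from \citet{HR} and \citet{Condorelli}. The closest work is \citet{AMN}, who find optimal waitlist mechanisms for vertically differentiated objects and implement them by disclosing only coarse information about quality. We require full disclosure. \citet{Tokarski} studies two goods and deterministic menus, and interprets them as waitlists with re-entry. \citet{HKT} show that a common lottery is optimal for assigning ranked positions to agents with private outside options, under a different convexity condition. Exogenous withdrawal rights also appear in sequential screening \citep{KS}. In our model the value of refusing is the value of starting over, which the mechanism itself determines.

\paragraph{Techniques.} The re-entry constraint is a form of the buy-many constraint on lottery pricing \citep{BCKW,CTT}, and the proof of Theorem~\ref{thm:char} uses the reservation value argument of \citet{McCall} and \citet{Weitzman}. Proposition~\ref{prop:fifo} is a virtual value argument in the style of \citet{Myerson}. Convexity of $1/\sqrt g$ is the $(-1/2)$-concavity that \citet{Ewerhart} gives as a sufficient condition for regularity. The main new ingredients are an aggregate bound on cherry-picking, which random dispatching meets with equality, and a dual certificate whose sign is governed by the curvature of $1/\sqrt g$.

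\section{Preliminaries}

Time is continuous, and riders and drivers are non-atomic. Trips to destination $i\in\{1,\dots,\ell\}$ arrive at rate $\mu_i>0$, cannot be stored, and give a driver net earnings $w_i$, where $w_1>\dots>w_\ell>0$. We treat leaving without a rider as destination $\ell+1$, with $w_{\ell+1}=0$ and $\mu_{\ell+1}=\infty$. Write $M_j=\mu_1+\dots+\mu_j$, with $M_0=0$.

A driver with cost $c$ who waits for time $\tau$ and then takes destination $i$ gets $w_i-c\tau$. Costs are private and lie in $[a,b]$, where $0<a<b<\infty$. Drivers with cost at most $c$ arrive at rate $G(c)=\int_a^c g$, and $\lambda=G(b)$. The density $g$ is continuous on $[a,b]$, and positive and twice continuously differentiable on $(a,b)$. We extend $G$ by $0$ below $a$ and by $\lambda$ above $b$, and write
\[ h=1/\sqrt g. \]

An \emph{outcome} measurably assigns to each cost $c$ a distribution $x_c$ over $\{1,\dots,\ell+1\}$ and an expected wait $t(c)\ge0$. It must satisfy the supply constraints $\int x_c(i)g(c)\dd c\le\mu_i$. Expected earnings are $q(c)=\sum_i x_c(i)w_i$, and the payoff is $u(c)=q(c)-c\,t(c)$. Gross earnings, the queue length (by Little's law), net revenue and total driver payoff are
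\[ A=\int_a^b qg,\qquad Q=\int_a^b tg,\qquad R=A-c_pQ,\qquad W=\int_a^b ug. \]
Here $c_p\in[0,a]$ is the platform's cost of a waiting driver. As in \citet{CMNY}, it does not exceed the driver's own cost.

Let $n=\min\{j:M_j\ge\lambda\}$. The market is \emph{over-supplied} if $n=\ell+1$. The \emph{first best trips} use destination $i$ at rate $\mu_i^\ast=\mu_i$ for $i<n$, at rate $\mu_n^\ast=\lambda-M_{n-1}$ for $i=n$, and not at all for $i>n$. They maximize both throughput and $A$. If $n=1$, every driver can take the best trip at once, so we assume $n\ge2$. The \emph{marginal cost} $\cs\in(a,b)$ is defined by
\[ G(\cs)=M_{n-1}. \]

\subsection{FIFO Dispatching}

Under FIFO with patient riders, each destination has a fixed wait that acts as its price, and drivers with lower costs wait for better trips. Define $\hat c_j$ by $G(\hat c_j)=M_j$ for $1\le j<n$, and put $\hat c_0=a$ and $\hat c_n=b$. In \emph{the FIFO outcome}, a driver with cost in $(\hat c_{j-1},\hat c_j)$ takes destination $j$ after waiting $\sum_{k=j}^{n-1}(w_k-w_{k+1})/\hat c_k$. The queue length is
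\begin{equation}\label{eq:QF}
Q_{\rm FIFO}=\sum_{j<n}(w_j-w_{j+1})M_j/\hat c_j .
\end{equation}
With a common cost, this is the second best queue length of \citet{CMNY}.

\begin{example}\label{ex:run}
Take the demand in their Example~2: $\mu=(1,6,3)$ per minute, $w=(75,25,15)$ and $\lambda=8$. Replace the common cost of \$20 per hour by costs uniform between \$10 and \$30 per hour, so that $G(c)=24c-4$ on $[1/6,1/2]$. Then $n=3$, $\hat c_1=5/24$ and $\cs=11/24$. The FIFO queue has length $240+1680/11\approx393$. \qed
\end{example}

\section{Flexible Mechanisms}\label{sec:flex}

This section allows general preferences. A driver of private type $\theta$ has a waiting cost $c_\theta>0$ and values $v_\theta(i)$, with $v_\theta(\ell+1)=0$. Outcomes and supply constraints are defined as before, and $u_\theta=\sum_ix_\theta(i)v_\theta(i)-c_\theta t_\theta$.

A mechanism may use messages, multiple queues, priorities and lotteries. In steady state it presents every arriving driver with the same decision problem. A \emph{plan} is a way of acting in this problem, possibly random and history dependent, with finite expected duration. Each plan yields a distribution over destinations and an expected wait.

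\begin{definition}[Flexibility]
A mechanism is \emph{flexible} if a driver sees the destination before committing to a trip, and at any moment may either leave or re-enter as a new arrival, obtaining an independent copy of the same decision problem. An outcome is \emph{implementable} if, in some flexible mechanism, each type $\theta$ has an optimal plan that yields $(x_\theta,t_\theta)$.
\end{definition}

The definition includes the steady states of the mechanisms of \citet{CMNY}. It also includes mechanisms that hide queue positions or send a driver back to the start after a decline.

\begin{theorem}[Implementable outcomes]\label{thm:char}
An outcome is implementable if and only if, for all types $\theta$ and $\theta'$,
\begin{equation}\label{eq:IC}
u_\theta\ge0\qquad\text{and}\qquad \sum_i x_{\theta'}(i)\,\big(v_\theta(i)-u_\theta\big)^+\le c_\theta\,t_{\theta'} .
\end{equation}
Every such outcome can be implemented by a menu of pools with random dispatching inside each pool, so that declines are not penalized and no trip is offered more than once.
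\end{theorem}

The proof is in Appendix~\ref{app:char}. Without the positive part, the second inequality is the usual incentive constraint. The positive part appears because a driver can imitate another type, keep the good draws, and start over after the bad ones. The theorem also shows that limited rider patience does not restrict the set of outcomes once drivers can send messages.

\section{Random Dispatching}

We return to private waiting costs and a common ranking of trips.

\begin{definition}[Random dispatching with floors]
Each driver in the queue states a minimum level of earnings, her \emph{floor}, which she can change at any time. Each trip is offered to one driver, chosen uniformly among those whose floor it meets. Declining has no consequence.
\end{definition}

Suppose that a mass $Q_i$ of waiting drivers is eligible for destination $i$. Each of them receives offers to $i$ at rate $\eta_i=\mu_i/Q_i$. If $Q_i=0$, such trips are available immediately and we put $\eta_i=\infty$. We also put $\eta_{\ell+1}=\infty$.

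A driver gains nothing from offers she will decline, and we consider equilibria in which floors exclude them. A \emph{steady state equilibrium} thus consists of rates $\eta_i\in(0,\infty]$ and best responses such that destination $i$ is used at rate at most $\mu_i$, with equality if $\eta_i<\infty$. With patient riders the floors are unnecessary. Re-offering a trip at random until someone accepts it leads to the same equilibrium conditions.

\begin{proposition}[Equilibrium]\label{prop:eq}
Random dispatching has a steady state equilibrium that completes the first best trips. It is described by cutoffs $0=c_0<c_1<\dots<c_{n-1}=\cs$. A driver with cost in $(c_{j-1},c_j)$ accepts exactly the destinations $1,\dots,j$, and has expected wait $1/\nu_j$, where $\nu_j=\eta_1+\dots+\eta_j$. A driver with cost above $\cs$ takes destination $n$ at once. The cutoffs satisfy $G(c_j)<M_j$ for $1\le j\le n-2$, and
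\begin{equation}\label{eq:rec}
c_j=c_{j-1}+\nu_j(w_j-w_{j+1})\quad(j\le n-1),\qquad
\frac{\nu_{j+1}}{\nu_j}=1+\frac{\mu_{j+1}}{M_j-G(c_j)}\quad(j\le n-2).
\end{equation}
Unless $\lambda=M_n$, the equilibrium outcome is unique up to a null set of drivers.
\end{proposition}

See Appendix~\ref{app:eq}. In the boundary case $\lambda=M_n$ we select the equilibrium above. We mark its outcome with stars.

\subsection{Optimality of Random Dispatching}

For $c\in(a,b)$, let $H(c)=h(c)\int_a^c \dd s/h(s)$.

\begin{theorem}[Optimality]\label{thm:main}
Suppose that $h=1/\sqrt g$ is convex on $(a,b)$. The following hold for every demand profile $(\mu_i,w_i)_{i\le\ell}$ and every $c_p\in[0,a]$.
\begin{enumerate}[(i)]
\item Random dispatching achieves the first best throughput, and every implementable outcome has $R\le R^\ast$.
\item If $h''>0$ on $(a,b)$ and $c_p>0$, every implementable outcome with $R=R^\ast$ has $u=u^\ast$, and $t=t^\ast$ almost everywhere.
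\item If $H$ is also convex, every implementable outcome has $W\le W^\ast$.
\end{enumerate}
\end{theorem}

The function $h$ is convex for every log-concave density, and for densities proportional to $c^{-p}$ with $p\ge2$. Both $h$ and $H$ are convex for uniform and truncated exponential costs. They are also both convex for beta and truncated gamma distributions that start at $a$ and have shape parameters at least one. These claims are checked at the end of Appendix~\ref{app:main}, which contains the proof.

The idea of the proof is as follows. A driver with cost $c$ never takes a trip worth less than $u(c)$, so such trips must go to drivers with higher costs. But if those drivers receive very unequal lotteries, type $c$ will imitate them and keep only the good draws. Adding up over the imitated types gives one inequality for each $c$. Random dispatching makes all these inequalities tight, because every driver faces the same stream of offers. We then look for multipliers that combine the inequalities into a bound on revenue. The multipliers are the second derivative of the solution to a linear differential equation, and a Sturm-type argument shows that they are nonnegative when $h$ is convex.

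The condition on $h$ cannot be weakened.

\begin{theorem}[Converse]\label{thm:converse}
If $h$ is not convex on $(a,b)$, there is a demand profile with four destinations and an implementable outcome that completes every trip with a strictly shorter queue than random dispatching. Hence, for any $c_p\in(0,a]$, random dispatching maximizes net revenue for all demand profiles if and only if $1/\sqrt g$ is convex.
\end{theorem}

The proof, in Appendix~\ref{app:converse}, finds a market in which making the trips more unequal would shorten the queue. It then reproduces that shorter queue using the original trips.

\subsection{The Cost of FIFO}

\begin{proposition}[FIFO has the longest queue]\label{prop:fifo}
Suppose that $h$ is convex. Every implementable outcome that completes the first best trips and gives all drivers at least $w_n$ satisfies $Q^\ast\le Q\le Q_{\rm FIFO}$. In an over-supplied market, this covers every implementable outcome that serves all riders. If $n\ge3$, then $Q^\ast<Q_{\rm FIFO}$.
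\end{proposition}

The proof is in Appendix~\ref{app:fifo}. Under FIFO, the wait for a good trip must deter drivers who are nearly as patient as those who get it. Random dispatching spreads the good trips more widely, so less waiting is spent on sorting.

\setcounter{example}{0}
\begin{example}[Continued]
The recursion~\eqref{eq:rec} is solved by $\nu_1=1/288$, $c_1=25/144$ and $\nu_2=41/1440$. All waiting drivers accept destination~1, so $Q^\ast=\mu_1/\nu_1=288$. The same trips are completed as under FIFO with a queue that is $27\%$ shorter, and no flexible mechanism completes them with a shorter one. \qed
\end{example}

\begin{example}[Unbounded loss]\label{ex:gap}
Fix $\delta\in(0,1)$. Let $g=1/\delta$ on $[1,1+2\delta]$, $c_p=1$, $\mu=(\delta,1-\delta)$ and $w=(\delta+1/\delta,\delta)$. Then $\cs=1+\delta$, and completing all trips gives $A=1+\delta$. Under random dispatching $\eta=\mu$ and $Q^\ast=1$, so $R^\ast=\delta$. By~\eqref{eq:QF},
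\[ R_{\rm FIFO}=1+\delta-\frac1{1+\delta^2}-\frac{\delta}{1+\delta}<2\delta^2 . \]
Integration by parts gives $W=R/2$ for both rules. FIFO therefore obtains less than a $2\delta$ fraction of the optimal net revenue and of the optimal driver payoff. \qed
\end{example}

\subsection{Discussion}

With a common cost, \citet{CMNY} show that payoff variance can be reduced at no cost in revenue. With private costs there is a trade-off, since the FIFO outcome, which involves no risk, has the longest queue. Random dispatching does retain a basic form of equal treatment: all drivers have access to the same offers, whatever their position or history.

The theorem also covers other objectives. For instance, if the platform bears a fraction $\alpha\in[0,1]$ of each driver's actual waiting cost, its objective is $(1-\alpha)A+\alpha W$. Random dispatching maximizes this under the conditions of part~(iii).

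\section{Conclusion}

For drivers who may inspect, decline and re-enter, we have characterized the implementable outcomes, and the cost distributions for which random dispatching maximizes revenue at every demand. For these distributions, a rule with no parameters does as well as any mechanism tailored to the market.

Our results concern steady states of a non-atomic market. We have not found the optimal mechanism when $1/\sqrt g$ is not convex, or when drivers rank destinations differently, although Theorem~\ref{thm:char} describes the feasible set in both cases. The additional condition for driver payoffs is shown only to be sufficient.

\begin{thebibliography}{99}\small
\bibitem[Arnosti and Shi(2020)]{AS} N.~Arnosti and P.~Shi. Design of lotteries and wait-lists for affordable housing allocation. \emph{Management Science}, 66(6), 2020.
\bibitem[Ashlagi et~al.(2025)]{AMN} I.~Ashlagi, F.~Monachou, and A.~Nikzad. Optimal allocation via waitlists: Simplicity through information design. \emph{Review of Economic Studies}, 92(1), 2025.
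\bibitem[Bloch and Cantala(2017)]{BC} F.~Bloch and D.~Cantala. Dynamic assignment of objects to queuing agents. \emph{American Economic Journal: Microeconomics}, 9(1), 2017.
\bibitem[Briest et~al.(2010)]{BCKW} P.~Briest, S.~Chawla, R.~Kleinberg, and S.~M. Weinberg. Pricing randomized allocations. In \emph{SODA}, 2010.
\bibitem[Castro et~al.(2021)]{CMNY} F.~Castro, H.~Ma, H.~Nazerzadeh, and C.~Yan. Randomized FIFO mechanisms. arXiv:2111.10706, 2021.
\bibitem[Chawla et~al.(2020)]{CTT} S.~Chawla, Y.~Teng, and C.~Tzamos. Menu-size complexity and revenue continuity of buy-many mechanisms. arXiv:2003.10636, 2020.
\bibitem[Che and Tercieux(2023)]{CT} Y.-K. Che and O.~Tercieux. Optimal queue design. arXiv:2307.07746, 2023.
\bibitem[Chen et~al.(2019)]{CCRO} M.~K. Chen, J.~Chevalier, P.~Rossi, and E.~Oehlsen. The value of flexible work: Evidence from Uber drivers. \emph{Journal of Political Economy}, 127(6), 2019.
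\bibitem[Condorelli(2012)]{Condorelli} D.~Condorelli. What money can't buy: Efficient mechanism design with costly signals. \emph{Games and Economic Behavior}, 75(2), 2012.
\bibitem[Ewerhart(2013)]{Ewerhart} C.~Ewerhart. Regular type distributions in mechanism design and $\rho$-concavity. \emph{Economic Theory}, 53(3), 2013.
\bibitem[Hartline and Roughgarden(2008)]{HR} J.~Hartline and T.~Roughgarden. Optimal mechanism design and money burning. In \emph{STOC}, 2008.
\bibitem[Hassin(1985)]{Hassin} R.~Hassin. On the optimality of first come last served queues. \emph{Econometrica}, 53(1), 1985.
\bibitem[Honarvar et~al.(2026)]{HKT} M.~Honarvar, J.~Krysta, and E.~Tang. Vertical assignment with outside options. arXiv:2602.10428, 2026.
\bibitem[Kr\"ahmer and Strausz(2015)]{KS} D.~Kr\"ahmer and R.~Strausz. Optimal sales contracts with withdrawal rights. \emph{Review of Economic Studies}, 82(2), 2015.
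\bibitem[Leshno(2022)]{Leshno} J.~Leshno. Dynamic matching in overloaded waiting lists. \emph{American Economic Review}, 112(12), 2022.
\bibitem[Liu et~al.(2025)]{LYS} T.~Liu, Y.~Yin, and V.~Subramanian. Managing ride-sourcing drivers at transportation terminals: A lottery-based queueing approach. arXiv:2509.25071, 2025.
\bibitem[McCall(1970)]{McCall} J.~McCall. Economics of information and job search. \emph{Quarterly Journal of Economics}, 84(1), 1970.
\bibitem[Myerson(1981)]{Myerson} R.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.
\bibitem[Naor(1969)]{Naor} P.~Naor. The regulation of queue size by levying tolls. \emph{Econometrica}, 37(1), 1969.
\bibitem[Nikzad and Strack(2024)]{NS} A.~Nikzad and P.~Strack. Equity and efficiency in dynamic matching: Extreme waitlist policies. \emph{Management Science}, 70(8), 2024.
\bibitem[Su and Zenios(2004)]{SZ} X.~Su and S.~Zenios. Patient choice in kidney allocation: The role of the queueing discipline. \emph{Manufacturing \& Service Operations Management}, 6(4), 2004.
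\bibitem[Tokarski(2025)]{Tokarski} F.~Tokarski. Screening with tolls and damages. arXiv:2508.04456, 2025.
\bibitem[Weitzman(1979)]{Weitzman} M.~Weitzman. Optimal search for the best alternative. \emph{Econometrica}, 47(3), 1979.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Implementable Outcomes}\label{app:char}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
\emph{Necessity.} Leaving at once gives $u_\theta\ge0$. Now let type $\theta$ follow the plan of $\theta'$ until it is about to end at some destination $i$. She takes $i$ if $v_\theta(i)\ge u_\theta$, and otherwise re-enters and follows her own plan. Her payoff is
\[ u_\theta+\sum_i x_{\theta'}(i)(v_\theta(i)-u_\theta)^+-c_\theta t_{\theta'}, \]
which cannot exceed $u_\theta$.

\smallskip\noindent\emph{Sufficiency.} Create a pool for each type $\theta'$, and let drivers move freely between pools. If $t_{\theta'}>0$, a member receives Poisson offers to each $i$ at rate $x_{\theta'}(i)/t_{\theta'}$, where an offer of $\ell+1$ is a suggestion to leave. These are the rates produced by random dispatching when the pool holds $t_{\theta'}$ drivers and receives $x_{\theta'}(i)$ trips per unit of inflow. If $t_{\theta'}=0$, entering the pool produces an immediate draw from $x_{\theta'}$. Joining one's own pool and accepting the first offer yields $(x_\theta,t_\theta)$, and no trip is declined.

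Consider any plan of type $\theta$, with duration $\tau$. Since $u_\theta\ge0$, the value she finally obtains is at most $u_\theta$ plus the sum of $(v_\theta(i)-u_\theta)^+$ over all offers she receives. By~\eqref{eq:IC}, immediate draws add nothing to this sum, and in every other pool the sum grows at expected rate at most $c_\theta$. Its expectation is therefore at most $c_\theta\mathbb E[\tau]$, and her payoff is at most $u_\theta$.
\end{proof}

\subsection{Equilibrium Under Random Dispatching}\label{app:eq}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
In an equilibrium, let $k$ be the first index with $\eta_k=\infty$. Destinations before $k$ are used in full, and those after $k$ are not used. Hence $M_{k-1}\le\lambda\le M_k$, which forces $k=n$ unless $\lambda=M_n$. It remains to show that there is exactly one equilibrium outcome with $k=n$.

Fix finite rates $\eta_1,\dots,\eta_{n-1}>0$, and put $c_j=\sum_{i\le j}\eta_i(w_i-w_{j+1})$. This is the first relation in~\eqref{eq:rec}. For $c\le c_{n-1}$, define $u^\ast(c)\ge w_n$ by
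\begin{equation}\label{eq:mccall}
\sum_{i<n}\eta_i\big(w_i-u^\ast(c)\big)^+=c,
\end{equation}
and let $u^\ast(c)=w_n$ for larger $c$. The argument in Appendix~\ref{app:char} bounds the payoff of any plan by $u^\ast(c)$. For $c\in(c_{j-1},c_j)$ we have $w_{j+1}<u^\ast(c)<w_j$, and the bound is attained exactly by waiting for the first offer in $\{1,\dots,j\}$. For $c>c_{n-1}$ it is attained exactly by taking $n$ at once.

The mass of waiting drivers who accept $j$ is therefore
\[ Q_j=\sum_{m=j}^{n-1}\frac{G(c_m)-G(c_{m-1})}{\nu_m},\qquad Q_n=0. \]
Destinations $1,\dots,j$ are together used at rate $G(c_j)+\nu_jQ_{j+1}$. The markets for all $j<n$ thus clear if and only if
\begin{equation}\label{eq:clear}
\nu_jQ_{j+1}=M_j-G(c_j)\qquad(1\le j\le n-1).
\end{equation}
For $j=n-1$ this says that $c_{n-1}=\cs$. For $j\le n-2$, combining~\eqref{eq:clear} with $\eta_{j+1}Q_{j+1}=\mu_{j+1}$ gives $G(c_j)<M_j$ and the second relation in~\eqref{eq:rec}.

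Conversely, these conditions imply~\eqref{eq:clear} by backward induction. Indeed, \eqref{eq:clear} at $j+1$ gives $\nu_{j+1}Q_{j+1}=M_{j+1}-G(c_j)$, and~\eqref{eq:rec} turns this into~\eqref{eq:clear} at $j$.

Now run the recursion~\eqref{eq:rec} from a given $\nu_1>0$. By induction on $j$, all its denominators are positive exactly when $\nu_1$ lies in some interval $(0,\bar\nu)$. On that interval, every $c_j$ and $\nu_j$ is continuous and strictly increasing in $\nu_1$. As $\nu_1\to0$, we have $c_{n-1}\to0$. As $\nu_1\to\bar\nu$, either $\nu_1\to\infty$ or a denominator tends to zero, so $c_{n-1}\to\infty$. Exactly one value of $\nu_1$ therefore gives $c_{n-1}=\cs$.
\end{proof}

\subsection{Optimality of Random Dispatching}\label{app:main}

Fix an implementable outcome. Condition~\eqref{eq:IC} gives $u(c)\ge q(s)-c\,t(s)$ for all $c,s$, with equality at $s=c$. Hence $u$ is convex and non-increasing, with subgradient $-t(c)$. Since $u\ge0$, we have $t\le w_1/a$. Thus $u$ is Lipschitz and $u'=-t$ almost everywhere. Taking $\theta'=\theta$ in~\eqref{eq:IC} gives $\sum_ix_c(i)(u(c)-w_i)^+\le0$, so
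\begin{equation}\label{eq:support}
x_c(i)>0\ \Longrightarrow\ w_i\ge u(c).
\end{equation}

Write $r(c)=\lambda-G(c)$ and $y=u-u^\ast$, and let $\Delta$ denote a difference from random dispatching. Define
\[ D(c)=\int_c^b \Delta t(s)\,g(s)\dd s,\qquad F(c)=\int_c^b\big(\Delta q(s)-c\,\Delta t(s)\big)g(s)\dd s . \]
Then $D(a)=\Delta Q$ and $F(a)=\Delta A-a\,\Delta Q$. Almost everywhere,
\begin{equation}\label{eq:DF}
D'=gy',\qquad F'=-gy-D .
\end{equation}

Call the nonempty intervals $[c_{j-1},c_j)\cap[a,\cs)$ \emph{pieces}. On the piece with index $j$, set
\[ \kappa(c)=M_j-G(c), \]
and put $\kappa(\cs)=0$. By Proposition~\ref{prop:eq}, $\kappa$ is bounded away from zero on compact subsets of $[a,\cs)$. It has derivative $-g$ on each piece and jumps upward between pieces.

\begin{lemma}[Aggregate constraint]\label{lem:agg}
We have $e:=\kappa y-F\ge0$ on $[a,\cs]$, and $y\le0$ on $[\cs,b]$. Also $\Delta A\le0$.
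\end{lemma}

\begin{proof}
The first best trips maximize $A$, so $\Delta A\le0$. If $u(c)>w_n$ for some $c>\cs$, then by~\eqref{eq:support} all drivers with cost below $c$ take destinations before $n$. This is impossible because $G(c)>M_{n-1}$. By continuity, $u\le w_n=u^\ast$ on $[\cs,b]$.

Now fix $c\in[a,\cs]$ and let $z=u(c)$. For $s<c$, \eqref{eq:support} gives $\sum_ix_s(i)(z-w_i)^+=0$. For $s\ge c$, \eqref{eq:IC} gives
\[ \sum_ix_s(i)(z-w_i)^+=z-q(s)+\sum_ix_s(i)(w_i-z)^+\le z-q(s)+c\,t(s). \]
Integrate over $s$ against $g$. Among all ways of assigning a flow $\lambda$ of drivers to destinations, the first best trips minimize the total of $(z-w_i)^+$. Writing $\Phi(z)=\sum_i\mu^\ast_i(z-w_i)^+$, we obtain
\begin{equation}\label{eq:agg}
\Phi(u(c))\le r(c)\,u(c)-\int_c^b\big(q(s)-c\,t(s)\big)g(s)\dd s .
\end{equation}

For random dispatching, every step is an equality. It completes the first best trips. For $c<s<\cs$, we have $x_s^\ast(i)=\eta_it^\ast(s)$ whenever $w_i>u^\ast(c)$, so~\eqref{eq:mccall} gives $\sum_ix^\ast_s(i)(w_i-u^\ast(c))^+=c\,t^\ast(s)$. For $s>\cs$, both sides of this last equation are zero.

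Let $j$ be the index of the piece containing $c$, with $j=n-1$ if $c=\cs$. Then $u^\ast(c)\in[w_{j+1},w_j]$, so $\lambda-M_j$ is a subgradient of the convex function $\Phi$ at $u^\ast(c)$. Subtracting the equality for random dispatching from~\eqref{eq:agg} gives $(\lambda-M_j)y\le ry-F$. This is $e\ge0$.
\end{proof}

We next construct the multipliers. For $\sigma\in\{0,1\}$, consider the equation
\begin{equation}\label{eq:ode}
\kappa f''=2gf'+g'f-\sigma g,\qquad\text{equivalently}\qquad(\kappa f)''=-\sigma g\quad\text{on each piece.}
\end{equation}
On the last piece, $\kappa(c)=G(\cs)-G(c)$, and we define
\[ f_0(c)=\frac{\cs-c}{\kappa(c)},\qquad f_1(c)=-\frac1{\kappa(c)}\int_c^{\cs}\kappa . \]
These solve~\eqref{eq:ode} for $\sigma=0$ and $\sigma=1$ respectively. Both extend to $C^2$ functions at $\cs$, because $\kappa(c)/(\cs-c)=\int_0^1g(\cs-s(\cs-c))\dd s$ is $C^2$ and positive there. Continue them leftward as solutions of~\eqref{eq:ode}, matching $f$ and $f'$ between pieces. The second form of~\eqref{eq:ode} shows that they are $C^1$ on $[a,\cs]$.

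By a \emph{$0$-solution} we mean $f_0$, and by a \emph{$1$-solution} a function $f_1+kf_0$ with $k\in\mathbb R$. For a $\sigma$-solution $f$, set
\[ Z=hf'-h'f-\frac{\sigma h}{2},\qquad \beta(f)=f'(a)-\frac{g(a)f(a)}{\kappa(a)} . \]
Since $g'/g=-2h'/h$, equation~\eqref{eq:ode} reads $\kappa f''=2gZ/h$. Hence $Z(\cs)=0$, and $f''$ has the sign of $Z$. The function $Z$ is continuous on $(a,\cs]$. On each piece $Z'=2gZ/\kappa-h''f-\sigma h'/2$, that is,
\begin{equation}\label{eq:sturm}
(\kappa^2Z)'=-\kappa^2\big(h''f+\sigma h'/2\big).
\end{equation}
Working leftward from $\cs$, one piece at a time, we conclude that
\begin{equation}\label{eq:crit}
h''f+\sigma h'/2\ge0\ \text{ on }(a,\cs]\quad\Longrightarrow\quad Z\ge0\ \text{ and $f$ is convex.}
\end{equation}

\begin{lemma}[Multipliers]\label{lem:mult}
Suppose that $h$ is convex.
\begin{enumerate}[(i)]
\item The function $f_0$ is positive and convex on $[a,\cs]$, and $\beta(f_0)<0$. If $h''>0$, then $f_0''>0$ almost everywhere.
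\item If $H$ is convex, there is a nonnegative convex $1$-solution $f$ with $f(a)=0$ and $\beta(f)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On each piece $\kappa f_0$ is affine, and its slope has the sign of $f_0'-gf_0/\kappa$. On the last piece, $f_0>0$ and the slope is $-1$. Suppose that $f_0>0$ and the slope is negative on some piece. When we cross to the piece on its left, $f_0$ and $f_0'$ are unchanged and $\kappa$ drops, so $f_0'-gf_0/\kappa$ remains negative. Hence $\kappa f_0$ is decreasing and positive on that piece too. By induction, $f_0>0$ throughout and $\beta(f_0)<0$. Convexity follows from~\eqref{eq:crit}, and the strict version from~\eqref{eq:sturm}.

(ii) First, $H(c)\to0$ as $c\to a$. This is clear if $g(a)>0$. If $g(a)=0$, the convex function $h$ is decreasing near $a$, so $H(c)\le c-a$ there. Thus $H$ extends continuously to $[a,\cs]$ with $H(a)=0$.

Since $f_0>0$, there is a least $k$ such that $f=f_1+kf_0$ satisfies $f\ge H/2$ on $[a,\cs]$, and equality holds at some point $\tilde c$. Differentiating $H$ twice gives $hH''=h''H+h'$. Therefore
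\[ h''f+h'/2\ge hH''/2\ge0, \]
and by~\eqref{eq:crit}, $Z\ge0$ and $f$ is convex. Moreover,
\[ \Big(\frac{f-H/2}{h}\Big)'=\frac{Z}{h^2}\ge0 . \]
So $(f-H/2)/h$ is nonnegative and non-decreasing on $(a,\cs]$. If $\tilde c>a$, it vanishes on $(a,\tilde c]$. Whether or not $\tilde c>a$, we get $f(a)=H(a)/2=0$. As $f\ge0$, it follows that $\beta(f)=f'(a)\ge0$.
\end{proof}

\begin{lemma}[Dual bound]\label{lem:dual}
Suppose that $h$ is convex, and let $f$ be a nonnegative convex $\sigma$-solution. Then
\begin{equation}\label{eq:dual}
\sigma\,\Delta W+\int_a^{\cs}f''e\ \le\ \beta(f)\,F(a)+f(a)\,\Delta Q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=f'F+f\,(D-gy)$. It is continuous on $[a,\cs]$ and locally Lipschitz on $(a,\cs]$. By~\eqref{eq:DF} and~\eqref{eq:ode}, almost everywhere
\[ \Lambda'=f''F-(2gf'+g'f)\,y=-f''e-\sigma gy . \]
Therefore
\begin{equation}\label{eq:lagr}
\sigma\int_a^{\cs}gy+\int_a^{\cs}f''e=\Lambda(a)-\Lambda(\cs).
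\end{equation}

\noindent\emph{The left endpoint.} Lemma~\ref{lem:agg} gives $y(a)\ge F(a)/\kappa(a)$. Since $f(a)\ge0$, the value $\Lambda(a)$ is at most the right side of~\eqref{eq:dual}.

\smallskip\noindent\emph{The right endpoint.} Let $p=h'(\cs)/h(\cs)$. Since $Z(\cs)=0$, we have $f'(\cs)=pf(\cs)+\sigma/2$, and so
\[ \Lambda(\cs)=f(\cs)\,B+\frac\sigma2F(\cs),\qquad\text{where } B=pF(\cs)+D(\cs)-g(\cs)\,y(\cs). \]
Lemma~\ref{lem:agg} gives $F(\cs)\le0$ and $y(\cs)\le0$. On $(\cs,b]$ we have $t^\ast=0$ and $u^\ast=w_n$. Hence $D(\cs)=\int_{\cs}^btg\ge0$, and
\begin{equation}\label{eq:Fstar}
F(\cs)=\int_{\cs}^b\big(y+(s-\cs)t\big)g\dd s=r(\cs)\,y(\cs)+\int_{\cs}^b\big((s-\cs)g-r\big)\,t\dd s,
\end{equation}
where the second equality is integration by parts.

We claim that $B\ge0$. If $p\le0$, all three terms of $B$ are nonnegative. If $p>0$, put $L(s)=1+p(s-\cs)$. By~\eqref{eq:Fstar},
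\[ B=\big(g(\cs)-p\,r(\cs)\big)\,|y(\cs)|+\int_{\cs}^b\big(gL-pr\big)\,t\dd s , \]
so it suffices to show that $pr\le gL$ on $[\cs,b)$. The function $h'L-ph$ vanishes at $\cs$ and has derivative $h''L\ge0$. Thus $h/L$ is non-decreasing, and $gL^2$ is non-increasing. Consequently
\[ r(s)\le g(s)L(s)^2\int_s^\infty L^{-2}=\frac{g(s)L(s)}{p}, \]
which proves the claim.

Finally, the first expression in~\eqref{eq:Fstar} gives $\int_{\cs}^bgy\le F(\cs)\le F(\cs)/2$. Hence $\sigma\int_{\cs}^bgy\le\Lambda(\cs)$. Adding this to~\eqref{eq:lagr} proves~\eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Throughput is first best by Proposition~\ref{prop:eq}. Lemma~\ref{lem:dual} applied to $f_0$ gives
\begin{equation}\label{eq:key}
0\le\int_a^{\cs}f_0''e\le\beta(f_0)F(a)+f_0(a)\,\Delta Q .
\end{equation}
Suppose that $F(a)>0$. Then $\Delta Q=(\Delta A-F(a))/a<0$. Since $\beta(f_0)<0<f_0(a)$, the right side of~\eqref{eq:key} is negative, a contradiction. Hence
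\begin{equation}\label{eq:Fa}
F(a)=\Delta A-a\,\Delta Q\le0 .
\end{equation}
It follows that $\Delta R=(1-c_p/a)\,\Delta A+(c_p/a)\,F(a)\le0$.

(ii) If $\Delta R=0$ and $c_p>0$, then $F(a)=0$ and $\Delta Q=\Delta A/a\le0$. Now~\eqref{eq:key} forces $\Delta Q=0$ and $e=0$ almost everywhere. By right continuity, $y=F/\kappa$ on $[a,\cs)$. With $V=D-gy$, equations~\eqref{eq:DF} become
\[ F'=-2gF/\kappa-V,\qquad V'=-g'F/\kappa,\qquad F(a)=V(a)=0 . \]
Because $h$ is convex, $g$ is monotone near $a$, so $g'$ is integrable there. Gr\"onwall's inequality gives $F=V=0$ on $[a,\cs)$, and hence $y=D=0$ on $[a,\cs]$. Then $\int_{\cs}^btg=D(\cs)=0$, so $y$ vanishes on $[\cs,b]$ as well. Thus $u=u^\ast$, and differentiating gives $t=t^\ast$ almost everywhere.

(iii) Apply Lemma~\ref{lem:dual} to the $1$-solution of Lemma~\ref{lem:mult}(ii). By~\eqref{eq:Fa}, $\Delta W\le\beta(f)F(a)\le0$.
\end{proof}

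\paragraph{The listed distributions.} If $g$ is log-concave, then $h=\exp(-\frac12\log g)$ is convex. If $g\propto c^{-p}$ with $p\ge2$, then $h\propto c^{p/2}$ is convex. For $H$, write $\xi=c-a$, so that
\[ H(c)=\xi\int_0^1\sqrt{g(a+s\xi)/g(a+\xi)}\dd s . \]
Let $\alpha,\gamma\ge0$. For $g\propto\xi^\alpha e^{-\gamma\xi}$, the integrand is $s^{\alpha/2}e^{\gamma(1-s)\xi/2}$. For $g\propto\xi^\alpha(b-a-\xi)^\gamma$, it is $s^{\alpha/2}\big((b-a-s\xi)/(b-a-\xi)\big)^{\gamma/2}$. In both cases $g$ is log-concave, and the integrand is non-decreasing and log-convex in $\xi$. Its product with $\xi$ is therefore convex, and so is $H$.

\subsection{Necessity of the Condition}\label{app:converse}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Choose $\cs\in(a,b)$ with $h''(\cs)<0$, and let $m=G(\cs)$. The function $f_0(s)=(\cs-s)/(m-G(s))$ is positive and solves~\eqref{eq:ode} with $\kappa=m-G$ and $\sigma=0$. By~\eqref{eq:sturm}, which does not require convexity of $h$, we have $Z<0$ just to the left of $\cs$. Hence
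\[ \chi(s)=\frac{(\cs-s)\,G(s)}{m-G(s)}=mf_0(s)-(\cs-s) \]
is strictly concave on an interval in $(a,\cs)$. Choose equally spaced points $s_2<s_3<s_4$ in that interval. Set $w_1=\cs$ and $w_i=\cs-s_i$ for $i=2,3,4$, so that $w_3=(w_2+w_4)/2$.

\smallskip\noindent\emph{Step 1: the queue under random dispatching.} Consider demand with total rate $m$, in which $\mu_2,\mu_3,\mu_4$ are fixed positive multiples of a small $\varepsilon$. The market is over-supplied, with $n=5$ and marginal cost $\cs$. At $\varepsilon=0$, the recursion~\eqref{eq:rec} gives $\nu_j=\nu_1$, $c_j=\nu_1s_{j+1}$ for $j\le3$, and $c_4=\nu_1\cs$. The recursion is continuous in $(\nu_1,\varepsilon)$ near $(1,0)$, and $c_4$ is strictly increasing in $\nu_1$. So in equilibrium, $\nu_j\to1$ for all $j$ and $c_j\to s_{j+1}$ for $j\le3$ as $\varepsilon\to0$.

Put $d_j=1/\nu_j-1/\nu_{j+1}$ for $j\le3$, and $d_4=1/\nu_4$. Then $u^\ast(c)=\sum_jd_j(c_j-c)^+$, which gives $Q^\ast=\sum_jd_jG(c_j)$ and $A^\ast=\sum_jd_jc_jG(c_j)$. By~\eqref{eq:rec}, $d_j=\mu_{j+1}/\big(\nu_{j+1}(M_j-G(c_j))\big)$ for $j\le3$. Therefore
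\begin{equation}\label{eq:exp}
\cs Q^\ast-A^\ast=\sum_{j\le3}d_j(\cs-c_j)\,G(c_j)=\sum_{i=2}^4\mu_i\,\chi(s_i)+o(\varepsilon).
\end{equation}

Let $\rho=(m-G(s_4))/(m-G(s_2))$, and fix $0<\delta<\min\{\rho,1/2\}$. Define the true demand $\mu$ and an auxiliary demand $\tilde\mu$ by
\[ \mu=(m-3\varepsilon,\ \varepsilon,\ \varepsilon,\ \varepsilon),\qquad
\tilde\mu=\big(m-3\varepsilon,\ (1+\delta)\varepsilon,\ (1-2\delta)\varepsilon,\ (1+\delta)\varepsilon\big). \]
They have the same gross earnings. By~\eqref{eq:exp} and the strict concavity of $\chi$, the equilibrium queue is strictly shorter under $\tilde\mu$ for small $\varepsilon$.

\smallskip\noindent\emph{Step 2: reproducing the shorter queue.} In the equilibrium for $\tilde\mu$, consider the drivers who accept all four destinations. They receive all trips to destination~4. They also receive a share $Q_4/Q_2\to\rho$ of the trips to destination~2. For small $\varepsilon$, they thus receive a flow of at least $\delta\varepsilon$ from each. Modify their common lottery by removing a flow $\delta\varepsilon$ from each of destinations 2 and~4, and adding a flow $2\delta\varepsilon$ to destination~3.

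The new outcome uses exactly the true demand $\mu$. All waits and payoffs are unchanged. By convexity, $\sum_ix_c(i)(w_i-z)^+$ does not increase for any $c$ or $z$, so~\eqref{eq:IC} still holds. By Theorem~\ref{thm:char} the outcome is implementable, and its queue is strictly shorter than that of random dispatching under $\mu$. The last assertion of the theorem now follows from Theorem~\ref{thm:main}(i).
\end{proof}

\subsection{The Queue Under FIFO}\label{app:fifo}

\begin{proof}[Proof of Proposition~\ref{prop:fifo}]
The outcomes in question have $\Delta A=0$, so~\eqref{eq:Fa} gives $Q\ge Q^\ast$. By Lemma~\ref{lem:agg}, they have $u=w_n$ on $[\cs,b]$, and hence $t=0$ and $q=w_n$ almost everywhere there. We have $\big((u-w_n)/c\big)'=-(q-w_n)/c^2$ almost everywhere, and $t=(q-u)/c$. Exchanging the order of integration gives
\[ Q=\int_a^{\cs}(q-w_n)\,\varphi\,g,\qquad\text{where }\varphi(c)=\frac1c-\frac{G(c)}{c^2g(c)} . \]
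The FIFO outcome satisfies the same formula.

We claim that $\varphi'<0$. Let $h_0=h(c)-c\,h'(c)$, so that $\varphi'(c)=-2\big(c-G(c)h(c)h_0\big)/c^3$. The claim is clear if $h_0\le0$. Otherwise the tangent $T(s)=h_0+s\,h'(c)$ is positive on $[0,c]$ and lies below $h$ on $(a,c]$. Hence $G(c)<\int_0^cT^{-2}=c/(h_0h(c))$, as required.

Let $N(c)=\int_a^c(q_{\rm FIFO}-q)\,g$. FIFO gives the best trips to the drivers with the lowest costs, so $N\ge0$. Also $N(a)=N(\cs)=0$. The function $\varphi$ is bounded near $a$, because either $g(a)>0$ or $g$ is increasing there. Integrating by parts,
\[ Q_{\rm FIFO}-Q=-\int_a^{\cs}N\varphi'\ge0, \]
with equality only if $q=q_{\rm FIFO}$ almost everywhere. If $n\ge3$, drivers just below $\cs$ have $q^\ast>w_{n-1}=q_{\rm FIFO}$, so the inequality is strict for random dispatching.
\end{proof}

\end{document}
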